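# Zero entropy on state spaces: an exact criterion, a sharp inequality, and noncommutative tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kerr proved that an automorphism of a separable exact C\*-algebra with zero Voiculescu–Brown entropy has zero topological entropy on the state space. We remove exactness and replace the hypothesis by a necessary and sufficient one: the Connes–Narnhofer–Thirring entropy vanishes for every invariant state. The equivalence holds state by state, and its main implication comes from an optimal inequality. We also determine which hyperbolic automorphisms of noncommutative tori have zero state space entropy. This settles the test case posed by Kerr and shows that the converse of his theorem fails, even when the Voiculescu–Brown entropy is infinite.

## 1. Introduction

Let $A$ be a separable unital C\*-algebra and $\alpha$ an automorphism of $A$. Let $T\omega=\omega\circ\alpha$ be the induced homeomorphism of the state space $S(A)$. We write $h_\varphi(\alpha)$ for the Connes–Narnhofer–Thirring (CNT) entropy of an invariant state $\varphi$. For exact $A$, we write $ht(\alpha)$ for the Voiculescu–Brown entropy.

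### Previous results

Extending the commutative theorem of Glasner and Weiss [GW], Kerr [K, Theorem 3.3] proved that for exact $A$
$$ht(\alpha)=0\ \Longrightarrow\ h_{\rm top}(T)=0. \tag{1}$$
He also showed that $h_{\rm top}(T)\in\{0,\infty\}$. He asked whether the converse of (1) holds, and proposed hyperbolic automorphisms of irrational rotation algebras as a test case.

Kerr and Li [KL2, Theorem 3.5] then proved that $h_{\rm top}(T)>0$ if and only if some orbit in $A$ is equivalent to the $\ell_1$ basis along a set of positive density. They left the converse of (1) unresolved for C\*-algebras.

For exact $A$, Dykema [D, Proposition 9], extending Voiculescu [V], proved
$$h_\varphi(\alpha)\le ht(\alpha). \tag{2}$$
The left side can vanish for all $\varphi$ while the right side is positive [NST].

### New results

For an invariant state $\varphi$, let $\mathcal M_\varphi$ be the set of $T$-invariant Borel probability measures on $S(A)$ with barycentre $\varphi$. Write $h_\mu(T)$ for Kolmogorov–Sinai entropy.

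**Theorem A.** *Let $A$ be any separable unital C\*-algebra. For each invariant state $\varphi$,*
$$h_\varphi(\alpha)=0\iff h_\mu(T)=0\ \text{ for all }\mu\in\mathcal M_\varphi .$$
*Consequently, $h_{\rm top}(T)=0$ if and only if $h_\varphi(\alpha)=0$ for every invariant state $\varphi$.*

By (2), this contains (1). It also contains Kerr's statements for nonunital algebras and for the dual ball. Indeed, the quasi-state space is the state space of the unitization, and unitizing does not change $ht$ [B, Lemma 1.7]. The entropy on the dual ball equals that on the quasi-state space [K, Lemma 2.2 and §3].

The forward implication has a sharp quantitative form. Put $\hat x(\omega)=\omega(x)$ and
$$\Phi(\kappa)=\tfrac{1+\kappa}{2}\log(1+\kappa)+\tfrac{1-\kappa}{2}\log(1-\kappa),\qquad 0\le\kappa\le1 .$$
The function $\Phi$ is increasing, and $\Phi(\kappa)\ge\kappa^2/2$.

**Theorem B.** *Let $\mu\in\mathcal M_\varphi$ and let $x\in A$ be a self-adjoint contraction. Let $\mathcal F$ be a σ-algebra of Borel subsets of $S(A)$ with $T\mathcal F\subset\mathcal F$, and put*
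$$\Delta=\inf\big\{\|E_\mu(\hat x\mid\mathcal F)-f\|_{L^1(\mu)}: f\text{ is }T\mathcal F\text{-measurable}\big\}.$$
*Then*
$$\Phi(\Delta)\le h_\varphi(\alpha).$$
*The function $\Phi$ is optimal at every point: for every $\kappa\in[0,1]$ and $\delta>0$ there is a commutative example with $\Delta=\kappa$ and $ht(\alpha)\le\Phi(\kappa)+\delta$.*

For example, take $\mathcal F=\sigma(\hat x\circ T^k:k\le0)$. The theorem says that $\omega(x)$ can be predicted from $\omega(\alpha^{-1}x),\omega(\alpha^{-2}x),\dots$ with mean error at most $\sqrt{2h_\varphi(\alpha)}$.

We turn to the test case. Write $e(t)=\exp(2\pi it)$. For a real skew-symmetric $d\times d$ matrix $\Theta$, the noncommutative torus $A_\Theta$ is the closed span of unitaries $W_v=u_1^{v_1}\cdots u_d^{v_d}$, $v\in\mathbb Z^d$. They satisfy
$$W_vW_w=e(\beta(v,w))W_wW_v,\qquad \beta(v,w)=v\cdot\Theta w\in\mathbb R/\mathbb Z .$$
The canonical trace has $\tau(W_v)=0$ for $v\ne0$. A matrix $M\in GL(d,\mathbb Z)$ preserving $\beta$ defines an automorphism by $\alpha(u_j)=W_{Me_j}$. It sends each $W_v$ to a scalar multiple of $W_{Mv}$. Kerr and Li [KL1, Theorem 2.7] proved
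$$ht(\alpha)\ge\tfrac12\sum_{|\lambda|>1}\log|\lambda|, \tag{3}$$
where $\lambda$ runs over the eigenvalues of $M$ with multiplicity.

**Theorem C.** *Suppose that $M$ has no eigenvalue of modulus one. The following are equivalent.*

1. *$h_{\rm top}(T)>0$ (equivalently, $h_{\rm top}(T)=\infty$).*
2. *$h_\tau(\alpha)>0$.*
3. *$T$ has an invariant probability measure other than the point mass $\delta_\tau$.*
4. *There are $v\in\mathbb Z^d\setminus\{0\}$ and $m\ge1$ with $\beta(v,M^{mn}v)\to0$ as $n\to\infty$.*

*For the rotation algebra $A_\theta$ and $M\in SL(2,\mathbb Z)$ with an eigenvalue $\lambda$, $|\lambda|>1$, these conditions hold if and only if $\theta\in\mathbb Q(\lambda)$.*

For instance, $\theta=\sqrt2$ and $M=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ give $ht(\alpha)>0$ and $h_{\rm top}(T)=0$. The gap can be as large as possible.

**Corollary D.** *There is an automorphism of a simple separable unital nuclear C\*-algebra with $ht(\alpha)=\infty$ and $h_{\rm top}(T)=0$.*

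Here is what was known about the CNT entropy in Theorem C when $d=2$.

- Sauvageot, and Narnhofer and Thirring [NT], showed that for *almost every* $\theta$ the trace is the only invariant state and has zero entropy. The exceptional set was known to contain $\mathbb Q(\lambda)$; see [S, Theorem 9.5].
- Positivity, and indeed the K-property, was obtained by Narnhofer and by Neshveyev under a summability condition; see [Ne].
- The abstract of the preprint [Na] asserts that positive entropy demands asymptotic abelianness. The later accounts [S, KL1] record only the almost-everywhere result.

Theorem C identifies the exceptional set exactly and treats every dimension. Once Theorem A is available, the examples of [NST] and [NT] also disprove the converse of (1).

## 2. CNT entropy

We recall the definition [CNT; NS, Chapter 3] in probabilistic notation. Shannon entropy is denoted by $H$ and von Neumann entropy by $\operatorname{Ent}$. A *channel* is a unital completely positive map $\gamma:B\to A$, where $B$ is a finite-dimensional C\*-algebra.

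Let $\omega$ be a random state on $A$ with mean $\varphi$. Let $I$ be a finite-valued random variable on the same probability space. Put
$$\chi(I;\gamma)=\operatorname{Ent}(\varphi\circ\gamma)-\sum_i\mathbb P(I=i)\operatorname{Ent}\big(\mathbb E[\omega\circ\gamma\mid I=i]\big).$$
Then
$$H_\varphi(\gamma_0,\dots,\gamma_{n-1})=\sup\Big[H(I_0,\dots,I_{n-1})-\sum_kH(I_k)+\sum_k\chi(I_k;\gamma_k)\Big], \tag{4}$$
where the supremum is over all such $(\omega,I_0,\dots,I_{n-1})$. This is the usual supremum over finite decompositions of $\varphi$, the summands being $\mathbb E[1_{\{I_0=i_0,\dots,I_{n-1}=i_{n-1}\}}\,\omega]$. Finally,
$$h_\varphi(\gamma;\alpha)=\lim_n\tfrac1nH_\varphi(\gamma,\alpha\gamma,\dots,\alpha^{n-1}\gamma),\qquad h_\varphi(\alpha)=\sup_\gamma h_\varphi(\gamma;\alpha).$$
The idea of studying this entropy through couplings with classical processes is due to Sauvageot and Thouvenot [ST].

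For a self-adjoint contraction $x$, let $\gamma_x:\mathbb C^2\to A$ be the channel sending the two minimal projections to $(1\pm x)/2$. The next lemma is analogous to Nayak's bound for quantum random access codes [Ny].

**Lemma 1.** *Let $\omega$ be a random state with mean $\varphi$, and let $J\subset\{0,\dots,n-1\}$. Suppose that $(\varepsilon_k)_{k\in J}$ are independent uniform signs with $\mathbb E[\varepsilon_k\,\omega(\alpha^kx)]\ge\kappa\ge0$. Then*
$$H_\varphi(\gamma_x,\alpha\gamma_x,\dots,\alpha^{n-1}\gamma_x)\ge|J|\,\Phi(\kappa).$$

*Proof.* In (4), take $I_k=\varepsilon_k$ for $k\in J$ and $I_k$ constant otherwise. The first two terms cancel.

For $k\in J$, let $Y_k$ be a sign whose conditional mean given $(\omega,\varepsilon_k)$ is $\omega(\alpha^kx)$. Then
$$\chi(\varepsilon_k;\alpha^k\gamma_x)=H(Y_k)-H(Y_k\mid\varepsilon_k)=\log2-H(\varepsilon_k\mid Y_k)\ge\log2-H(\varepsilon_kY_k).$$
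The sign $\varepsilon_kY_k$ has mean at least $\kappa$, so its entropy is at most $\log2-\Phi(\kappa)$. ∎

## 3. Proof of Theorem B

**The inequality.** Put $Z=E_\mu(\hat x\mid\mathcal F)$, and let $f$ be a conditional median of $Z$ given $T\mathcal F$. Let $p_+,p_-,p_0$ be the conditional probabilities, given $T\mathcal F$, of the events $Z>f$, $Z<f$, $Z=f$. Since $p_\pm\le\frac12$, we have $|p_--p_+|\le p_0$. Define
$$g=1_{\{Z>f\}}-1_{\{Z<f\}}+\frac{p_--p_+}{p_0}\,1_{\{Z=f\}},$$
with $0/0=0$. Then $g$ is $\mathcal F$-measurable, $|g|\le1$, and $E_\mu(g\mid T\mathcal F)=0$. Hence
$$\int g\hat x\,d\mu=\int gZ\,d\mu=\int g(Z-f)\,d\mu=\int|Z-f|\,d\mu\ge\Delta. \tag{5}$$

Let $\omega$ have law $\mu$. Conditionally on $\omega$, choose independent signs $\varepsilon_0,\dots,\varepsilon_{n-1}$ with means $g(T^k\omega)$. The functions $g\circ T^k$ are martingale differences for the increasing filtration $(T^{-k}\mathcal F)_k$. So for every nonempty set $F$ of indices,
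$$\mathbb E\prod_{k\in F}\varepsilon_k=\int\prod_{k\in F}g\circ T^k\,d\mu=0 .$$
Thus the $\varepsilon_k$ are, unconditionally, independent and uniform. By invariance and (5), $\mathbb E[\varepsilon_k\,\omega(\alpha^kx)]\ge\Delta$. Lemma 1 gives $h_\varphi(\gamma_x;\alpha)\ge\Phi(\Delta)$.

**Optimality.** We use Shannon's random covering argument. Fix $b\in\{\pm1\}^n$. By Stirling's formula, a uniformly random $c\in\{\pm1\}^n$ satisfies $\langle b,c\rangle\ge\kappa n$ with probability $p_n\ge\exp(-n\Phi(\kappa)-o(n))$. Choose $\lceil n/p_n\rceil$ independent words $c$. The probability that some $b$ satisfies this inequality with none of them is at most $2^n\exp(-n)<1$.

For large $n$ we therefore have a set $C\subset\{\pm1\}^n$ and a map $c:\{\pm1\}^n\to C$ with
$$\log|C|\le n(\Phi(\kappa)+\delta),\qquad\langle b,c(b)\rangle\ge\kappa n\quad\text{for all }b.$$

For $r\in\mathbb Z/n\mathbb Z$, an *$r$-block* is an interval of length $n$ starting at an integer congruent to $r$. For $z\in\{\pm1\}^n$, let $Y_{z,r}\subset\{\pm1\}^{\mathbb Z}$ consist of the sequences whose restriction to each $r$-block lies in $zC$. Products of words are coordinatewise. The finite union $Y=\bigcup_{z,r}Y_{z,r}$ is a subshift of entropy at most $n^{-1}\log|C|$.

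Let $\alpha$ be the shift on $A=C(Y)$ and let $x$ be the zeroth coordinate. By [V, Proposition 4.8], $ht(\alpha)$ equals the entropy of $Y$, so $ht(\alpha)\le\Phi(\kappa)+\delta$.

Given $\varepsilon\in\{\pm1\}^{\mathbb Z}$, replace its word $b$ on each $r$-block by $z\,c(zb)$. This gives a point of $Y_{z,r}$. Let $\omega_\varepsilon$ be the average over $(z,r)$ of the corresponding point masses. The map $\varepsilon\mapsto\omega_\varepsilon$ is continuous and equivariant. Averaging first over $z$ and then over $r$ gives
$$\omega_\varepsilon(\alpha^kx)=\kappa'\varepsilon_k,\qquad \kappa'=2^{-n}\sum_b\tfrac1n\langle b,c(b)\rangle\ge\kappa .$$
Replacing $\omega_\varepsilon$ by a fixed convex combination of $\omega_\varepsilon$ and $\omega_{-\varepsilon}$, we may assume $\kappa'=\kappa$.

Let $\mu$ be the law of $\omega_\varepsilon$ for independent uniform signs, and let $\mathcal F=\sigma(\hat x\circ T^k:k\le0)$. Then $\hat x$ is uniform on $\{\pm\kappa\}$ and independent of $T\mathcal F$. Hence $\Delta=\kappa$. ∎

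## 4. Proof of Theorem A

**Forward implication.** Suppose $h_\varphi(\alpha)=0$, and let $\mu\in\mathcal M_\varphi$. Fix a self-adjoint contraction $x$ and $c\in\mathbb R$. Let $\mathcal Q$ be the partition into $G=\{\hat x>c\}$ and its complement, and put $\mathcal F=\bigvee_{k\ge0}T^k\mathcal Q$.

By Theorem B, $Z=E_\mu(\hat x\mid\mathcal F)$ is $T\mathcal F$-measurable modulo null sets. Since $G\in\mathcal F$, we have $Z>c$ almost everywhere on $G$ and $Z\le c$ almost everywhere off $G$. So $G\in T\mathcal F$ modulo null sets, and
$$h_\mu(T,\mathcal Q)=H_\mu(\mathcal Q\mid T\mathcal F)=0.$$
Finite joins of such partitions also have zero entropy, by subadditivity. Countably many of them generate the Borel σ-algebra. Hence $h_\mu(T)=0$.

**Reverse implication.** We show that for every channel $\gamma:B\to A$ there is $\mu\in\mathcal M_\varphi$ with
$$h_\varphi(\gamma;\alpha)\le h_\mu(T). \tag{6}$$

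For each $n$, choose $(\omega,I_0,\dots,I_{n-1})$ within $1$ of the supremum (4) for the channels $\gamma_k=\alpha^k\gamma$. Let $\nu_n$ be the law of $\omega$, and put $\mu_n=\frac1n\sum_{k<n}T^k_*\nu_n$. Each $\mu_n$ has barycentre $\varphi$. A subsequence therefore converges to some $\mu\in\mathcal M_\varphi$.

Fix $\epsilon>0$. Choose $\delta>0$ so that states on $B$ at norm distance at most $\delta$ have entropies differing by at most $\epsilon$. Partition $S(B)$ into finitely many Borel cells of diameter at most $\delta$, whose boundaries are null for the image of $\mu$ under $\omega\mapsto\omega\circ\gamma$. Choose a state $\rho_q$ in each cell $q$. Let $\mathcal Q$ be the pulled-back partition of $S(A)$. Its cells have $\mu$-null boundaries.

For fixed $n$, let $Q_k$ be the cell containing $\omega\circ\alpha^k\gamma$. Replacing $\omega\circ\alpha^k\gamma$ by $\rho_{Q_k}$ moves every conditional mean by at most $\delta$. It therefore changes $\chi(I_k;\alpha^k\gamma)$ by at most $2\epsilon$.

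The resulting quantity is the average over $i$ of the relative entropy of $\mathbb E[\rho_{Q_k}\mid I_k=i]$ with respect to $\mathbb E\rho_{Q_k}$. Apply monotonicity of relative entropy to the map $(p_q)\mapsto\sum_qp_q\rho_q$. It shows that this average is at most the mutual information of $I_k$ and $Q_k$. Thus
$$\chi(I_k;\alpha^k\gamma)\le2\epsilon+H(I_k)-H(I_k\mid Q_k).$$

Write $\mathbf I=(I_k)_k$ and $\mathbf Q=(Q_k)_k$. Since $H(\mathbf I\mid\mathbf Q)\le\sum_kH(I_k\mid Q_k)$, we obtain
$$H_\varphi(\gamma,\dots,\alpha^{n-1}\gamma)\le1+2n\epsilon+H(\mathbf I)-H(\mathbf I\mid\mathbf Q)\le1+2n\epsilon+H(\mathbf Q).$$
Here $H(\mathbf Q)=H_{\nu_n}(\mathcal Q^n)$, where $\mathcal Q^n=\bigvee_{k=0}^{n-1}T^{-k}\mathcal Q$.

The block estimate from Misiurewicz's proof of the variational principle [W, proof of Theorem 8.6] gives, for $l<n$,
$$\tfrac1nH_{\nu_n}(\mathcal Q^n)\le\tfrac1lH_{\mu_n}(\mathcal Q^l)+\tfrac{2l}{n}\log|\mathcal Q| .$$
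Let $n\to\infty$ along the subsequence, using the null boundaries, and then let $l\to\infty$. We get $h_\varphi(\gamma;\alpha)\le2\epsilon+h_\mu(T,\mathcal Q)$. Since $\mu$ does not depend on $\epsilon$, (6) follows.

Every $T$-invariant probability measure has an invariant barycentre. The last assertion of Theorem A now follows from the classical variational principle. ∎

## 5. Recurrence sequences and Fourier–Stieltjes transforms

This section contains the main step in the proof of Theorem C. Write $\|t\|$ for the distance from $t\in\mathbb R/\mathbb Z$ to $0$. For a complex measure $\nu$ on the unit circle, put $\hat\nu(n)=\int z^n\,d\nu$.

Let $P=\sum_{i=0}^Dp_iz^i\in\mathbb Z[z]$ be monic, with $P(0)=\pm1$ and no root of modulus one. A *$P$-sequence* is a map $s:\mathbb Z\to\mathbb R/\mathbb Z$ with $\sum_ip_is_{n+i}=0$ for all $n$. Put $\eta=1/(2\sum_i|p_i|)$.

We use two elementary facts.

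**Lifting.** Suppose that a $P$-sequence satisfies $\|s_n\|\le\eta$ on a half-line. Its representatives in $[-\eta,\eta]$ then satisfy the recurrence over $\mathbb R$ on that half-line, because an integer of modulus at most $\frac12$ is zero. Being bounded, they decay exponentially along the half-line. In the same way, if $\|s_n\|\le\eta$ on all of $\mathbb Z$, then $s=0$.

**Limits of translates.** Suppose that $s$ is a $P$-sequence and $\nu_1,\nu_2$ are complex measures with
$$\hat\nu_1(n)=e(s_n)\hat\nu_2(n)\quad(n\in\mathbb Z),\qquad\nu_2(\{1\})\ne0. \tag{7}$$
Let $n_j\to\infty$. Pass to a subsequence along which $s_{n_j+k}\to s'_k$ for every $k$, and $z^{n_j}\to\psi$ weak\* in $L^\infty(|\nu_1|+|\nu_2|)$. Put $\nu_i'=\psi\nu_i$, so that $\hat\nu_i(n_j+k)\to\hat\nu_i'(k)$.

Since $1$ is an atom, $\psi(1)=1$. So $(s',\nu_1',\nu_2')$ again satisfies (7). By the Riemann–Lebesgue lemma, $\psi$ vanishes almost everywhere for the absolutely continuous part of $|\nu_1|+|\nu_2|$. Hence *$\nu_1'$ and $\nu_2'$ are singular.*

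This is Helson's translation lemma. The idea of combining it with the F. and M. Riesz theorem comes from his work on idempotent measures; see [R, Chapter 3].

We also use three classical theorems.

- **Wiener.** If $\nu$ has no atoms, the Cesàro means of $|\hat\nu(n)|^2$ tend to zero.
- **F. and M. Riesz.** If $\hat\nu(k)=0$ for all $k<0$, then $\nu$ is absolutely continuous.
- **Skolem–Mahler–Lech.** Suppose that the characteristic roots of a complex linear recurrence are nonzero, and that no ratio of two distinct roots is a root of unity. Then every nonzero solution has only finitely many zeros.

**Lemma 2.** *Assume in addition that no ratio of two distinct roots of $P$ is a root of unity. If a $P$-sequence $s$ satisfies (7), then $Ns_n\to0$ as $n\to\infty$, for some integer $N\ge1$.*

*Proof.* **Step 1: some limit of translates of $s$ is periodic.**

Let $\nu_i^c$ be the nonatomic part of $\nu_i$. By Wiener's theorem we can choose $n_j\ge j$ with
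$$\sum_{i=1,2}\ \sum_{|k|\le j}|\widehat{\nu_i^c}(n_j+k)|^2<1/j .$$
Take a limit of translates along $(n_j)$. Then $\psi\nu_i^c=0$, so the measures $\nu_i'$ are discrete. Their transforms $f_i=\hat\nu_i'$ are almost periodic, with $f_1(n)=e(s'_n)f_2(n)$ and $f_2\not\equiv0$. Recall that, for every $\epsilon>0$, the common $\epsilon$-almost periods of $f_1$ and $f_2$ form a set with bounded gaps.

Choose $n_*$ with $|f_2(n_*)|=3\delta>0$, and let $l\ge1$ be a $(\delta/D)$-almost period. The set
$$R=\{n:\ |f_2(n+il)|>\delta\text{ for }0\le i<D\}$$
contains $n_*+p$ for every $\delta$-almost period $p$. So its gaps are bounded by some $L$.

The elements $1,z^l,\dots,z^{(D-1)l}$ form a basis of $\mathbb Q[z]/(P)$. To see this, suppose that $P$ divides $F(z^l)$ with $F\ne0$. For each root $\lambda$ of $P$, the polynomial $F$ vanishes at $\lambda^l$ to at least the multiplicity of $\lambda$. Distinct roots have distinct $l$-th powers, so $\deg F\ge D$.

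Consequently there are integers $N_0\ge1$ and $c_{r,i}$ such that every $P$-sequence $t$ satisfies
$$N_0t_{n+r}=\sum_{i=0}^{D-1}c_{r,i}\,t_{n+il}\qquad(n\in\mathbb Z,\ 0\le r\le L). \tag{8}$$

Now let $p\ge1$ be a common $\epsilon$-almost period, and put $t_n=s'_{n+p}-s'_n$. Then
$$|e(t_n)-1|\,|f_2(n)|\le|f_1(n+p)-f_1(n)|+|f_2(n+p)-f_2(n)|\le2\epsilon .$$
So $|e(t_{n+il})-1|\le2\epsilon/\delta$ for $n\in R$ and $0\le i<D$. For small enough $\epsilon$, (8) gives $\|N_0t_n\|\le\eta$ for all $n\in\mathbb Z$. By lifting, $N_0t=0$.

Thus $N_0s'$ is periodic, and $s'$ takes finitely many values. Any $D$ consecutive terms determine $s'$ in both directions, so $s'$ is periodic.

**Step 2: $s$ is asymptotically periodic.**

Let $q$ be a period of $s'$. Pass to a subsequence with $n_j\equiv r\pmod q$ for a fixed $r$, and put
$$\pi_n=s'_{n-r},\qquad t=s-\pi .$$
Then $t$ is a $P$-sequence, and $t_{n_j+k}\to0$ for every $k$. The periodic sequence $e(-\pi_n)$ is a finite linear combination of characters of $\mathbb Z$. Hence $e(-\pi_n)\hat\nu_1(n)=\hat\nu_3(n)$ for some measure $\nu_3$, and $(t,\nu_3,\nu_2)$ satisfies (7).

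We claim that $\|t_n\|\le\eta$ for all large $n$. Suppose not, and let $m_j$ be the least $n\ge n_j$ with $\|t_n\|>\eta$. Take a limit of translates $(t',\sigma_3,\sigma_2)$ of $(t,\nu_3,\nu_2)$ along $(m_j)$. Then $\|t'_0\|\ge\eta$.

For fixed $k<0$, the index $m_j+k$ lies either in $[n_j,m_j)$ or in $[n_j+k,n_j)$. On the first interval $\|t_n\|\le\eta$. On the second, $t_n$ tends uniformly to $0$ as $j\to\infty$. Hence $\|t'_k\|\le\eta$ for all $k<0$.

Let $u_k\in[-\eta,\eta]$ represent $t'_k$ for $k<0$. By lifting, $(u_k)$ is a real solution of the recurrence which decays exponentially as $k\to-\infty$. It is not identically zero, since $t'_0\ne0$. Moreover
$$\widehat{(\sigma_3-\sigma_2)}(k)=(e(u_k)-1)\,\hat\sigma_2(k)\qquad(k<0). \tag{9}$$

The right side of (9) is summable. So we can subtract from $\sigma_3-\sigma_2$ a measure with continuous density and make all its negative coefficients vanish. By the F. and M. Riesz theorem, $\sigma_3-\sigma_2$ is absolutely continuous. It is also singular, so it is zero.

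By Skolem–Mahler–Lech, applied to $(u_{-k})_{k\ge1}$, only finitely many $u_k$ vanish. Since $|u_k|\le\eta<1$, (9) forces $\hat\sigma_2(k)=0$ for all sufficiently negative $k$. But
$$\frac1n\sum_{k=-n}^{-1}\hat\sigma_2(k)\longrightarrow\sigma_2(\{1\})\ne0 .$$
This contradiction proves the claim. By lifting, $t_n\to0$.

Finally, $P$ and $z^q-1$ are coprime over $\mathbb Q$. The ideal they generate in $\mathbb Z[z]$ therefore contains an integer $N\ge1$. Then $N\pi=0$, and $Ns_n=Nt_n\to0$. ∎

## 6. Proofs of Theorem C and Corollary D

In Theorem C, the implication 2 ⇒ 1 follows from Theorem A. The implication 1 ⇒ 3 follows from the variational principle.

### 3 ⇒ 4

Let $\mu\ne\delta_\tau$ be invariant. Then there is $v\ne0$ with
$$c=\int|\omega(W_v)|^2\,d\mu(\omega)>0 .$$
Let $m$ be a common multiple of the orders of all roots of unity that occur as ratios of eigenvalues of $M$. The characteristic polynomial $P$ of $M^m$ then satisfies the assumptions of Lemma 2. By the Cayley–Hamilton theorem, $s_n=-\beta(v,M^{mn}v)$ is a $P$-sequence.

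Put $w_n=\alpha^{mn}(W_v)$ and $y_n(\omega)=\overline{\omega(w_n)}\,w_n\in A_\Theta$. We have $y_{n+j}(\omega)=\alpha^{mj}(y_n(T^{mj}\omega))$. By invariance of $\mu$, the formulas
$$a(n-j)=\int\omega\big(y_j(\omega)^*y_n(\omega)\big)\,d\mu,\qquad b(n-j)=\int\omega\big(y_n(\omega)y_j(\omega)^*\big)\,d\mu$$
therefore define sequences $a,b$ on $\mathbb Z$. Both are positive definite, so $a=\hat\nu_1$ and $b=\hat\nu_2$ for positive measures $\nu_1,\nu_2$. The relation $w_0^*w_n=e(s_n)w_nw_0^*$ gives $a(n)=e(s_n)b(n)$.

Let $Y_n=\frac1n\sum_{k=0}^{n-1}y_k$. By the Cauchy–Schwarz inequality,
$$\int\Big|\frac1n\sum_{k=0}^{n-1}z^k\Big|^2d\nu_2=\int\omega\big(Y_n(\omega)Y_n(\omega)^*\big)\,d\mu\ge\Big|\int\omega(Y_n(\omega))\,d\mu\Big|^2=c^2 .$$
Letting $n\to\infty$ gives $\nu_2(\{1\})\ge c^2$. So (7) holds, and Lemma 2 provides $N\ge1$ with $Ns_n\to0$. Hence
$$\beta(Nv,M^{mn}Nv)=-N^2s_n\to0 .$$

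### 4 ⇒ 2

We use a Riesz product, in a variant of the construction in [Ne]. By lifting, the convergence in condition 4 is exponentially fast. Replacing $m$ by a large multiple, we may assume that
$$\sum_{n\ge1}|1-\zeta_n|\le1,\qquad\text{where }\zeta_n=e(-\beta(v,M^{mn}v)).$$
We may also assume that $|\lambda|^m\notin[\frac13,3]$ for every eigenvalue $\lambda$ of $M$.

The vectors $v_k=M^{mk}v$, $k\ge0$, then satisfy no nontrivial relation $\sum_kc_kv_k=0$ with integers $|c_k|\le2$. Indeed, such a relation would give $\sum_kc_k\lambda^{mk}=0$ for some eigenvalue $\lambda$. This is impossible, because the highest or the lowest nonzero term dominates the sum of the others.

Put $w_k=\alpha^{mk}(W_v)$, so that $w_kw_j=\zeta_{k-j}w_jw_k$ for $j<k$. For $F\subset\{0,\dots,n-1\}$, let $w_F$ be the product of the $w_k$, $k\in F$, in increasing order. The absence of relations gives $\tau(w_G^*w_F)=\delta_{F,G}$ and
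$$\tau(w_G^*w_kw_F)=\begin{cases}\prod_{j\in F,\ j<k}\zeta_{k-j}&\text{if }k\notin F\text{ and }G=F\cup\{k\},\\[2pt]0&\text{otherwise.}\end{cases}$$

For independent uniform signs $\varepsilon_0,\dots,\varepsilon_{n-1}$, define
$$R_\varepsilon=2^{-n/2}(1+\varepsilon_0w_0)\cdots(1+\varepsilon_{n-1}w_{n-1}),\qquad\omega_\varepsilon(y)=\tau(R_\varepsilon^*\,y\,R_\varepsilon).$$
Each $\omega_\varepsilon$ is a state, and
$$\mathbb E\,\omega_\varepsilon(y)=2^{-n}\sum_F\tau(w_F^*yw_F)=\tau(y).$$
Expanding $R_\varepsilon$ also gives
$$\omega_\varepsilon(w_k)=\frac{\varepsilon_k}{2}\prod_{j=0}^{k-1}\frac{1+\zeta_{k-j}}2 .$$
The product differs from $1$ by at most $\frac12\sum_{i\ge1}|1-\zeta_i|\le\frac12$. So $x=\operatorname{Re}W_v$ satisfies $\varepsilon_k\,\omega_\varepsilon(\alpha^{mk}x)\ge\frac14$.

Apply Lemma 1 with $J=\{0,m,\dots,(n-1)m\}\subset\{0,\dots,mn-1\}$. It gives $h_\tau(\alpha)\ge\Phi(1/4)/m>0$.

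### Dimension two

Here $\beta(v,w)=\theta\det(v,w)$, and $\lambda$ is a quadratic irrational. Put
$$U_n=\frac{\lambda^n-\lambda^{-n}}{\lambda-\lambda^{-1}}\in\mathbb Z,\qquad q(v)=\det(v,Mv)\in\mathbb Z .$$
Since $M$ has no rational eigenvector, $q(v)\ne0$ for $v\neq0$. From $M^n=U_nM-U_{n-1}I$ we get
$$\beta(v,M^nv)=\theta\,q(v)\,U_n\pmod 1. \tag{10}$$

Suppose $\theta\in\mathbb Q(\lambda)$, and choose $N\ge1$ with $N\theta\in\mathbb Z+\mathbb Z\lambda$. The identity $\lambda U_n=U_{n+1}-\lambda^{-n}$ shows that $N\theta U_n\to0$ modulo $1$. So condition 4 holds with $v=Ne_1$ and $m=1$.

For the converse we use Pisot's classical argument: for real $t$ and $m\ge1$,
$$tU_{mn}\to0\pmod 1\quad\Longrightarrow\quad t\in\mathbb Q(\lambda). \tag{11}$$
Indeed, the nearest integers $K_n$ to $tU_{mn}$ eventually satisfy the integer recurrence with roots $\lambda^{\pm m}$. So for large $n$ we have $K_n=c\lambda^{mn}+c'\lambda^{-mn}$ with $c,c'\in\mathbb Q(\lambda)$. Comparing growth gives $t=c(\lambda-\lambda^{-1})$.

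By (10) and (11), condition 4 implies $\theta\in\mathbb Q(\lambda)$. This completes the proof of Theorem C. ∎

### Proof of Corollary D

Take $M=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, so that $\mathbb Q(\lambda)=\mathbb Q(\sqrt5)$. Let $\theta_j=\sqrt{p_j}$, where $p_1,p_2,\dots$ are the primes other than $5$. The algebra $A=\bigotimes_{j\ge1}A_{\theta_j}$ is simple, separable, unital and nuclear. Let $\alpha$ act by $M$ on each factor.

The invariant subalgebra $A_k=\bigotimes_{j\le k}A_{\theta_j}$ is a noncommutative $2k$-torus, on which $\alpha$ is given by $M^{\oplus k}$. By (3) and the monotonicity of $ht$ under passing to invariant subalgebras [B], we have $ht(\alpha)\ge\frac k2\log\lambda$ for all $k$. So $ht(\alpha)=\infty$.

For nonzero $v=(v_1,\dots,v_k)\in(\mathbb Z^2)^k$, formula (10) gives
$$\beta\big(v,(M^{\oplus k})^nv\big)=tU_n,\qquad t=\sum_jq(v_j)\sqrt{p_j}.$$
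The numbers $1,\sqrt5,\sqrt{p_1},\sqrt{p_2},\dots$ are linearly independent over $\mathbb Q$, so $t\notin\mathbb Q(\sqrt5)$. By (11), condition 4 of Theorem C fails for $A_k$.

Let $\mu$ be a $T$-invariant probability measure on $S(A)$. By Theorem C, $\mu$-almost every state restricts to the canonical trace on every $A_k$. So $\mu$ is the point mass at the product trace. The variational principle gives $h_{\rm top}(T)=0$. ∎
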